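\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{obs}[lemma]{Observation}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\first}{\mathsf{first}}

\title{Minimum Path Cover with Subpolynomial Overhead in the Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{minimum path cover} (MPC) of a directed acyclic graph $G=(V,E)$ covers its vertices with as few paths as possible. The number $k$ of these paths is the \emph{width} of $G$. An MPC can be computed in time $O(k^2|V|+|E|)$ or, through maximum flow, in time $(|V|+|E|)^{1+o(1)}$ plus the length of the output.

We give a deterministic MPC algorithm with running time $O(k^{1+o(1)}|V|+|E|)$. The exponent of $k$ is optimal, because an MPC can have length $\Omega(k|V|)$. When the paths need not be listed the algorithm is faster still: it finds a minimum chain cover, a maximum antichain, and a flow encoding an MPC in time $(|V|+|E|)\,k^{o(1)}$. Thus the subpolynomial overhead of the flow-based algorithms can be made to depend on the width alone.
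\end{abstract}

\section{Introduction}

A \emph{path cover} of a directed acyclic graph (DAG) $G=(V,E)$ is a set of paths, not necessarily disjoint, whose union contains $V$. The size $k$ of a \emph{minimum path cover} (MPC) is the \emph{width} of $G$. By Dilworth's theorem~\cite{dilworth}, it is also the size of a maximum antichain, and of a \emph{minimum chain cover} (MCC), which is a partition of $V$ into the fewest sets totally ordered by reachability. Such covers are used in reachability indexes~\cite{jagadish}, program testing~\cite{ntafos}, and sequence alignment to pan-genomes~\cite{makinen}. The width is often far smaller than the graph, which motivates running times parameterized by $k$.

The classical algorithms reduce the problem to bipartite matching~\cite{fulkerson} or to minimum flow~\cite{ntafos}. Among the parameterized ones, M\"akinen et al.~\cite{makinen} obtained time $O(k(|V|+|E|)\log|V|)$. C\'aceres, Cairo, Mumey, Rizzi and Tomescu removed the logarithm, first with an $O(k^3|V|+|E|)$-time algorithm~\cite{soda} and then with an $O(k^2|V|+|E|)$-time one~\cite{source}. To our knowledge the latter is the best bound that is linear for every fixed $k$.

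A second line of work relies on general flow solvers. Kogan and Parter~\cite{kogan} compute an MCC in time $\widetilde O(|E|+|V|^{3/2})$. The almost-linear time algorithm of Chen et al.~\cite{chen}, since made deterministic~\cite{brand} and simplified~\cite{kyng}, yields an MPC $\cP$ in time $(|V|+|E|)^{1+o(1)}+O(\|\cP\|)$, where $\|\cP\|$ is the total length of the paths. C\'aceres~\cite{mcc} showed that for an MCC the term $\|\cP\|$ can be dropped. The overhead of these algorithms grows with the size of the graph even when $k$ is constant, so neither line of work subsumes the other.

\subsection{Techniques and Results}

We lower the dependence on $k$ in~\cite{source} from quadratic to almost linear. Our algorithms are deterministic and are not given $k$.

\begin{thm}\label{thm:mpc}
An MPC of a DAG $G=(V,E)$ of width $k$ can be computed in time $O(k^{1+o(1)}|V|+|E|)$.
\end{thm}

The exponent of $k$ cannot be lowered, as the output may have length $\Omega(k|V|)$ even in sparse graphs (Remark~\ref{rem:tight}). Theorem~\ref{thm:mpc} follows from a stronger statement, since $\|\cP\|\le k|V|$. Throughout the paper, let
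\[
\mu=|V|+\min\{|E|,\,k|V|\}.
\]

\begin{thm}\label{thm:main}
Given a DAG $G=(V,E)$ of width $k$, an MCC, a maximum antichain, and a flow encoding an MPC $\cP$ can be computed in time $O(|E|)+\mu\,k^{o(1)}$. The paths of $\cP$ can then be listed in time $O(\|\cP\|)$.
\end{thm}

The bound of Theorem~\ref{thm:main} is both $O(k^{1+o(1)}|V|+|E|)$ and $(|V|+|E|)\,k^{o(1)}$. It therefore improves the parameterized bounds, and it replaces the factor $|V|^{o(1)}$ of the flow-based bounds by $k^{o(1)}$. For example, on sparse DAGs of width $\sqrt{\log|V|}$ the time to find an MCC drops from $O(k^2|V|)$ to $k^{o(1)}|V|$. When $k\ge|V|^{\Omega(1)}$ we claim no gain over the flow-based bounds. The hidden constants are large, and the result is a theoretical one.

The plan is to call an almost-linear time flow solver only on \emph{blocks} of $k^{O(1)}$ consecutive vertices of a topological order. The obstacle is that a cover can be optimal inside every block and still be improvable by an augmenting path that crosses the whole graph. Up to $k$ such paths may be needed, and we cannot afford to traverse the graph for each of them. We deal with this in three steps.

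First, we find a cover with $h\le k^3$ chains, which we call \emph{tracks}. We use Felsner's on-line chain partitioning strategy~\cite{felsner}, and show how to feed it long pieces of chains in place of single vertices.

Second, we add \emph{shortcuts} inside each block. They come from a directed expander hierarchy, a notion of Bernstein, Blikstad, Saranurak and Tu~\cite{bbst}. We use the weak, bottom-up form with shortcuts due to Bernstein, Blikstad, Li, Saranurak and Tu~\cite{bblst}, and the idea of rerouting a path between its first and last arc in an expander is also from these works. Each level is built by a cut-matching game~\cite{krv}, analyzed with the entropy potential of~\cite{kkov}. Directed versions of this game appear in~\cite{louis,bps,fll}; we prove the variant we need. What is new is the effect of the hierarchy on a graph of small width. An augmenting path can move backward along a track at no cost, and we show that as a result each level only \emph{doubles} the bound on the length of a rerouted flow, while it divides the number of remaining arcs by four. Blocks of $N$ vertices then contribute only $h^{O(1)}\sqrt N$ arcs each to an optimal flow.

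Third, we find short augmenting paths in \emph{sublinear} time. The set reached by a breadth-first search is a prefix of every track, so it is described by $h$ pointers, and most of the graph can be passed over using small tables. Removing the shortcuts loses a factor $k^{o(1)}$ in the value of the flow, so $k^{o(1)}$ phases reach the optimum.

\section{Preliminaries}

\subsection{Basics}

We work on a word RAM with words of $\Theta(\log|V|)$ bits, and logarithms are binary. We write $x^{o(1)}$ for a nondecreasing function $g\ge1$ with $\log g(x)/\log x\to0$. This notation absorbs constants, and it is unchanged if $x$ is replaced by a polynomial in $x$.

In linear time we number the vertices in topological order and sort every list of in-neighbors in decreasing order. The words \emph{earlier}, \emph{later}, \emph{first} and \emph{last} refer to this numbering. Every vertex reaches itself. A \emph{chain} is a sequence of distinct vertices, each of which reaches the next. Its consecutive pairs are its \emph{links}, and its last vertex is its \emph{top}. A \emph{chain cover} is a partition into chains. An \emph{antichain} is a set of vertices none of which reaches another.

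A \emph{block} is a set $X$ of consecutive vertices. A path between two vertices of $X$ stays in $X$, so $G[X]$ has width at most $k$. We write $e(X)$ for the number of edges of $G$ with head in $X$.

\subsection{Flows and expanders}

Networks have \emph{nodes} and \emph{arcs}, and all flows are integral. The \emph{support} of a flow is the set of arcs on which it is positive. We use two results as black boxes.

\begin{thm}[van den Brand et al.~{\cite[Theorem 1.1]{brand}}]\label{thm:flow}
A minimum-cost flow in a network of size $m$, with integral demands and capacities at most $U$ and integral costs at most $C$ in absolute value, can be computed deterministically in time $m^{1+o(1)}\log U\log C$.
\end{thm}

If $m,U,C\le N^{O(1)}$, this time is $m\,N^{o(1)}$. Maximum flow is a special case. Whenever we use infinite capacities, some optimal flow has at most $N^{O(1)}$ units on each arc, so we can give the solver this bound and still obtain an optimum of the original instance.

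An undirected graph on a vertex set $K$ is a \emph{$\phi$-expander} if at least $\phi|Y|$ edges leave every $Y\subseteq K$ with $|Y|\le|K|/2$. Conductance at least $\phi$ implies this property.

\begin{thm}[Chuzhoy et al.~\cite{cglnps}]\label{thm:expander}
Given an undirected graph with $m$ edges and $\varepsilon\in(0,1]$, one can deterministically partition its vertices in time $m^{1+o(1)}$ so that at most $\varepsilon m$ edges join different parts, and every part with more than one vertex induces a graph of conductance at least $\varepsilon/m^{o(1)}$.
\end{thm}

The next lemma is the idea behind the MCC algorithm of C\'aceres~\cite{mcc}.

\begin{lemma}\label{lem:tokens}
Let $f$ be a flow of total supply $q\le m$ in an acyclic network of size $m$. For some decomposition of $f$ into $q$ paths, we can find in time $O(m\log(q+2))$ the ends of every path and, for every arc of the support, one path that uses it.
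\end{lemma}
\begin{proof}
Create a token for each unit of supply and process the nodes in topological order. Keep the tokens on an arc in a balanced tree with subtree sizes. At a node, join the incoming trees and split the result by size according to the outgoing flow. Each join or split takes time $O(\log(q+2))$, and the tokens trace the paths.
\end{proof}

\subsection{Transitive sparsification}

We discard redundant edges as in~\cite{jagadish,source}.

\begin{obs}\label{obs:sparsify}
Suppose that the tails of a set of edges are partitioned into chains, and that each tail knows its chain. For every head $v$ and every chain, keep only the edge into $v$ with the latest tail on that chain. This takes constant time per edge and preserves reachability.
\end{obs}
\begin{proof}
We use one scratch array indexed by chains, and reset the touched entries after each head. If $(u,v)$ is dropped, then some edge $(u',v)$ is kept such that $u$ reaches $u'$. The claim follows by induction on $v$.
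\end{proof}

\subsection{Shrinking}

For a chain cover $\cC$ of $G$ we define a network $\cN(\cC)$, a form of the residual network in the standard reductions~\cite{fulkerson,ntafos}. Its nodes are, in order,
\[
s,\ 1^{in},\ 1^{out},\ 2^{in},\ 2^{out},\ \dots,\ |V|^{in},\ |V|^{out},\ t.
\]
It has two kinds of arcs.
\begin{itemize}
\item \emph{Free arcs} have infinite capacity and point backward. They are $(v^{out},v^{in})$ for every $v\in V$, and $(v^{in},u^{out})$ for every $(u,v)\in E$. They do not depend on $\cC$.
\item \emph{Unit arcs} have capacity $1$ and point forward. They are $(u^{out},v^{in})$ for every link $(u,v)$, together with $(s,v^{in})$ for the first vertex $v$ and $(v^{out},t)$ for the top $v$ of every chain.
\end{itemize}

\begin{lemma}\label{lem:shrink}
Let $\cC$ be a chain cover of $G$.
\begin{enumerate}
\item[(a)] From an $st$-flow in $\cN(\cC)$ with value $p$ and support of size $m$, we obtain a chain cover of size at most $|\cC|-p$ in time $O((|V|+m)\log(|\cC|+2))$.
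\item[(b)] The maximum value of an $st$-flow in $\cN(\cC)$ is $|\cC|-k$.
\item[(c)] If $|\cC|=k$, we obtain a maximum antichain in time $O(|V|+|E|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $x$ be the flow. Put $1-x(e)$ units on every unit arc $e$, put $x(e)$ units on the reversal of every free arc $e$, and add one unit on every $(v^{in},v^{out})$. This is the flow that follows the chains of $\cC$, minus $x$. It is an $st$-flow of value $|\cC|-p$ on forward arcs. Apply Lemma~\ref{lem:tokens}, and assign each $v$ to a path through $(v^{in},v^{out})$. The vertices assigned to one path form a chain.

(b) The upper bound follows from (a). For the lower bound, let $U$ be a set of nodes that contains $s$ but not $t$, and that no free arc leaves. If $u\ne v$, $u$ reaches $v$, and $v^{in}\in U$, then $u^{out}\in U$. Hence $A=\{v: v^{in}\in U,\ v^{out}\notin U\}$ is an antichain. Moreover, for each chain $v_1,\dots,v_l$, the set $U$ contains a prefix of $s,v_1^{in},v_1^{out},\dots,v_l^{out},t$. So each chain contributes either one unit arc leaving $U$ or one vertex of $A$, and the cut has capacity $|\cC|-|A|\ge|\cC|-k$.

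(c) Take as $U$ the set of nodes reachable from $s$. By (b) it avoids $t$. Its capacity is $0$, so $|A|=k$.
\end{proof}

To solve single blocks we combine the divide-and-conquer scheme of~\cite{soda} with Theorem~\ref{thm:flow}.

\begin{lemma}\label{lem:small}
An MCC of a block $X$ can be computed in time
\[
O(e(X))+\big(|X|+\min\{e(X),k|X|\}\big)\,|X|^{o(1)}.
\]
\end{lemma}
\begin{proof}
Split $X$ into two halves. Recursively obtain an MCC of each half, and a subset of its edges that preserves reachability. The two covers have at most $2k$ chains in total. Use them to sparsify the returned edges together with the edges between the halves. Then compute a maximum flow and apply Lemma~\ref{lem:shrink}.

Since the lists of in-neighbors are sorted, each edge can be read for the first time in the call that separates its ends. At most $\min\{e(X),2k|X|\}$ edges survive on each of the $O(\log|X|)$ levels of the recursion, which gives the bound.
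\end{proof}

In particular, if $V$ is partitioned into blocks of size polynomial in $k$, then MCCs of all the blocks can be found in total time $O(|E|)+\mu\,k^{o(1)}$.

\section{A minimum chain cover in time $O(|E|)+\mu\,k^{o(1)}$}\label{sec:mcc}

\subsection{Overview of the algorithm}

We begin with a chain cover of size at most $k^3$ (Section~\ref{sec:first}), and use it to fix tracks and blocks (Section~\ref{sec:tracks}). We then improve a current cover $\cC$ in \emph{phases}. Let $r=|\cC|-k$. A phase adds shortcuts to $\cN(\cC)$ (Section~\ref{sec:shortcuts}), after which there is a short flow of value $r$ (Section~\ref{sec:short}). It finds a flow of at least this value (Section~\ref{sec:search}), and converts it into a flow of value $r/k^{o(1)}$ in $\cN(\cC)$ (Section~\ref{sec:remove}). Finally it shrinks $\cC$ by Lemma~\ref{lem:shrink}.

\subsection{A first chain cover}\label{sec:first}

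We sweep the graph block by block, maintaining a chain cover of the vertices seen so far. For a vertex $z$ and a chain $C$, let $\first(z,C)$ be the first vertex of $C$ that $z$ reaches, or $\infty$ if there is none. The \emph{top table} of a cover stores $\first(z,C)$ for all its tops $z$ and chains $C$.

\begin{lemma}\label{lem:sweep}
Suppose that the vertices before a block $X$ are partitioned into at most $b$ \emph{old chains}, whose top table is given, and that $X$ is partitioned into at most $b$ chains, called \emph{segments}. Let $Z$ be a set of at most $2b$ vertices, each an old top or a vertex of $X$. In time
\[
O\big(|X|+e(X)+b^4\log(|X|+1)\big)
\]
we can compute $y=\first(z,S)$ for every $z\in Z$ and every segment $S$. If $y\notin\{z,\infty\}$, we also obtain an edge $(u,y)$ such that $z$ reaches $u$.
\end{lemma}
\begin{proof}
For each old chain or segment $Y$, and each segment $S$, list the edges from $Y$ to $S$ by increasing head. Keep only the latest tail for each head, and only edges whose tail is later than all previous tails in the list. One pass over the edges builds all lists. Given $w$, a binary search in time $O(\log(|X|+1))$ now finds the first vertex of $S$ that has an in-neighbor in $Y$ no earlier than $w$.

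Fix $z$. For an old chain $Y$ set $\rho(Y)=\first(z,Y)$, which is in the table if $z$ is an old top and is $\infty$ otherwise. For a segment $S$ set $\rho(S)=z$ if $z\in S$, and $\rho(S)=\infty$ otherwise. A \emph{pass} queries every pair $(Y,S)$ with $w=\rho(Y)$. If the answer is earlier than $\rho(S)$, it updates $\rho(S)$ and records the edge found. Every finite value of $\rho$ is a vertex reached by $z$, and so is the tail of every recorded edge.

If $y=\first(z,S)\notin\{z,\infty\}$, then the last edge of a path from $z$ to $y$ comes from some $Y$ with $\first(z,Y)$ earlier than $y$. By induction, after $j$ passes the $j$ segments with the earliest finite values of $\first(z,\cdot)$ are correct. Thus $b$ passes of $O(b^2)$ queries suffice for each $z$.
\end{proof}

The lemma also maintains the top table. Suppose that the vertices of $X$ have been appended to old or new chains, at most $b$ in total. Apply the lemma with the nonempty sets $C\cap X$ as segments and the resulting tops as $Z$. Then $\first(z,C)$ is the old entry if that entry exists and is finite, and it is $\first(z,C\cap X)$ otherwise.

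We extend the chains by Felsner's strategy~\cite{felsner}, in the form given by Agarwal and Garg~\cite{agarwal}.

\begin{lemma}[\cite{felsner,agarwal}]\label{lem:felsner}
Suppose that some vertices of $G$ arrive in increasing order, and that on each arrival we are told which current tops reach the new vertex. We can append each vertex to a chain or open a new chain for it, in time linear in the current number of chains, so that at most $k(k+1)/2$ chains are opened.
\end{lemma}
\begin{proof}
Keep the chains in families $\mathcal F_1,\mathcal F_2,\dots$ such that $|\mathcal F_i|\le i$ and the tops of each family form an antichain. When $v$ arrives, take the least $i$ such that some top of $\mathcal F_i$ reaches $v$, or $|\mathcal F_i|<i$. If there is such a top, append $v$ to its chain $C$. Otherwise open a chain $C=(v)$ in $\mathcal F_i$. If $i>1$, replace $(\mathcal F_{i-1},\mathcal F_i)$ by $(\mathcal F_i\setminus\{C\},\,\mathcal F_{i-1}\cup\{C\})$.

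By the choice of $i$, the old $\mathcal F_{i-1}$ had $i-1$ tops, none of which reaches $v$. So the invariants are preserved, and the tops of the new $\mathcal F_i$ form an antichain of size $i$. Hence $i\le k$.
\end{proof}

\begin{lemma}\label{lem:first}
A chain cover of $G$ with at most $k^3$ chains can be computed in time $O(|E|)+\mu\,k^{o(1)}$.
\end{lemma}
\begin{proof}
We run independent copies $1,2,\dots$ of the strategy of Lemma~\ref{lem:felsner}. Let $a$ be the total number of chains so far. Take as $X$ the next $(a+2)^{10}$ vertices, or all remaining ones if there are fewer. Compute an MCC $S_1,\dots,S_q$ of $X$ by Lemma~\ref{lem:small}, and let $b=(a+1)(q+1)$. If $b^5>|V|$, abandon the sweep and apply Lemma~\ref{lem:small} to the whole graph.

Otherwise, compute $\first(z,S_j)$ for all old tops $z$ and all $j$ by Lemma~\ref{lem:sweep}. Cut $S_j$ just before each of these vertices. This gives at most $a+1$ \emph{pieces} of $S_j$, and each old top reaches all or none of each piece. Feed the last vertices of the pieces of $S_j$, in order, to copy $j$. A current top of this copy is either an old top or an earlier vertex of $S_j$. In both cases we know whether it reaches the new vertex, and if it does, it reaches the whole piece. So we can place the whole piece wherever the strategy places its last vertex. There are now at most $a+q(a+1)\le b$ chains, and we update the top table.

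Since $q\le k$, at most $k$ copies are used, and so always $a\le k\cdot k(k+1)/2\le k^3$. All blocks therefore have size polynomial in $k$, as does the whole graph if the sweep is abandoned. The calls to Lemma~\ref{lem:small} thus fit the time bound.

The remaining work for a block is $O(|X|+e(X)+b^5)$. If $X$ has full size and $q\le2a+1$, then $b^5=O(|X|)$. If $q\ge2a+2$, then there are at least $q$ chains afterwards, so $a+1$ at least doubles. This happens $O(\log(k+1))$ times. For these blocks and for the last one we use $b^5\le|V|$. The total is $O(|V|\log(k+1)+|E|)$.
\end{proof}

\subsection{Tracks and blocks}\label{sec:tracks}

The $h\le k^3$ chains from Lemma~\ref{lem:first} are the \emph{tracks}. They stay fixed for the rest of Section~\ref{sec:mcc}. If $h=1$ we are done. Otherwise let
\[
N=h^{20}.
\]
If $|V|\le N$, we finish by Lemma~\ref{lem:small}. So assume $|V|>N$, and partition $V$ into $\nu\le2|V|/N$ blocks of at most $N$ vertices.

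We now modify $G$ once, without changing reachability. We sparsify the edges inside each block using an MCC of that block. We sparsify the edges between blocks using the tracks. Then we add the links of the tracks as edges. Afterwards all in-degrees are at most $2h+1$, and at most $\mu$ edges lie inside blocks. This takes time $O(|E|)+\mu\,k^{o(1)}$.

We view a track $v_1,\dots,v_l$ also as the sequence of nodes $v_1^{in},v_1^{out},\dots,v_l^{in},v_l^{out}$. Each node of this sequence but the first has a free arc to its predecessor. A \emph{jump} is an arc of infinite capacity from a node to any earlier node on the same track. Jumps are never stored unless they carry flow.

\begin{obs}\label{obs:jumps}
A path of free arcs can be replaced by a path with the same ends that consists of fewer than $2h$ free arcs and jumps.
\end{obs}
\begin{proof}
On entering a track, jump to the last node of the path on that track. This is possible because free arcs point backward.
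\end{proof}

Fix a phase, with current cover $\cC$ of size at most $h$, and let $r=|\cC|-k$. A unit arc of $\cN(\cC)$ is \emph{inner} if it is a link with both ends in one block, and \emph{outer} otherwise. There are at most $h(\nu+1)\le2h\nu$ outer arcs. Distinct inner arcs have distinct tails.

Let $H$ be $\cN(\cC)$ without $s$, $t$ and the outer arcs. For a block $X$, let $H_X$ be the subnetwork induced by the nodes of $X$, and let $m_X$ be its size. Then $\sum_X m_X=O(\mu)$. No arc of $H$ leads to a later block. Hence, for any set $F$ of inner arcs, the strongly connected components (SCCs) of $H-F$ are exactly those of the networks $H_X-F$.

A set $U$ of nodes of $H_X$ is \emph{closed} if no free arc of $H_X$ leaves it. We write $c(U)$ for the number of unit arcs of $H_X$ that leave it.

\subsection{Shortcuts}\label{sec:shortcuts}

The basic step matches two sets of nodes as far as possible, and separates what is left.

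\begin{lemma}\label{lem:match}
Let $D$ be a set of unit arcs of $H_X$, let $A,B$ be disjoint sets of nodes of $H_X$, and let $\gamma\le N^{O(1)}$ be a positive integer. In time $m_XN^{o(1)}$ we can compute a matching $M\subseteq A\times B$ and a set $D'$ of at most $(|A|+|B|)/\gamma$ unit arcs such that:
\begin{enumerate}
\item[(a)] the two nodes of each pair of $M$ lie in one SCC of $H_X-D$;
\item[(b)] for every closed $U$, at most $3\gamma\,c(U)$ pairs have exactly one node in $U$;
\item[(c)] no SCC of $H_X-(D\cup D')$ contains both an unmatched node of $A$ and an unmatched node of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take two copies of $H_X-D$, and write $v_1,v_2$ for the copies of a node $v$. All their arcs have cost $0$, and their unit arcs get capacity $\gamma$. Add \emph{connecting arcs} $(a_2,a_1)$ for $a\in A$ and $(b_1,b_2)$ for $b\in B$, each of capacity $1$ and cost $-1$. Compute a minimum-cost circulation $f$. Let $A'\subseteq A$ and $B'\subseteq B$ be the nodes whose connecting arcs carry flow.

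In the first copy, $f$ routes one unit out of each node of $A'$ and one unit into each node of $B'$. A minimum-cost flow with the same supplies, capacities $f$, and all costs $1$ is acyclic. Applying Lemma~\ref{lem:tokens} to it gives a perfect matching $M$ between $A'$ and $B'$.

Every arc in the support of $f$ lies on a cycle, which projects to a closed walk in $H_X-D$. This proves (a).

For (b), let $n_1$ count the pairs $(a,b)$ with $a\in U$, $b\notin U$, and let $n_2$ count those with $a\notin U$, $b\in U$. The paths in the first copy show that $n_1\le\gamma c(U)$. In the second copy $f$ routes $B'$ to $A'$, so
\[
n_2-n_1=|B'\cap U|-|A'\cap U|\le\gamma c(U).
\]
Thus $n_1+n_2\le3\gamma c(U)$.

The residual network of $f$ has no negative cycle. Let $\pi(v)$ be the least cost of a residual path, possibly empty, that ends at $v$. Then $\pi(v)\le\pi(u)+\mathrm{cost}(u,v)$ for every residual arc $(u,v)$. One more call to Theorem~\ref{thm:flow} finds $\pi$. Indeed, remove the capacities from the residual network, add a root with an arc of cost $0$ to every node, and send one unit from the root to every node at minimum cost. The support of this flow consists of arcs on shortest paths and connects the root to every node, so a traversal of it yields $\pi$.

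Let $D'$ consist of the unit arcs $(u,v)$ of $H_X-D$ with $\pi(u_j)<\pi(v_j)$ for some $j\in\{1,2\}$. Such a copy $(u_j,v_j)$ is not residual, so it carries $\gamma$ units. Every arc $(u,v)$ in the support of $f$ has a residual reversal, so it satisfies $\pi(v)-\pi(u)\ge\mathrm{cost}(u,v)$. As $f$ is a circulation and $\pi$ is integral,
\[
0=\sum_{(u,v)}f(u,v)\big(\pi(v)-\pi(u)\big)\ \ge\ \gamma|D'|-|A|-|B|.
\]
This bounds $|D'|$.

Finally, neither $v\mapsto\pi(v_1)$ nor $v\mapsto\pi(v_2)$ increases along an arc of $H_X-(D\cup D')$, so both are constant on its SCCs. The connecting arc of an unmatched node is residual. Hence $\pi(a_1)<\pi(a_2)$ for unmatched $a\in A$, while $\pi(b_2)<\pi(b_1)$ for unmatched $b\in B$. This proves (c).
\end{proof}

Repeating this step builds one level of the hierarchy. Let $R=300\lceil\log N\rceil$.

\begin{lemma}\label{lem:level}
There is $\phi=1/N^{o(1)}$ with the following property. Let $F$ be a set of unit arcs of $H_X$, and let $T$ be the set of their tails. In time $m_XN^{o(1)}$ we can compute a set $F'$ of at most $|F|/4$ unit arcs of $H_X$, an undirected multigraph $W$ on $T$ of maximum degree at most $R$, and a partition of $T$ into \emph{clusters}, such that:
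\begin{enumerate}
\item[(a)] every cluster induces a $\phi$-expander in $W$;
\item[(b)] for every closed $U$, at most $24R^2c(U)$ edges of $W$ have exactly one end in $U$;
\item[(c)] all arcs of $F\setminus F'$ whose tails lie in one SCC of $H_X-F'$ have their tails in one cluster.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau=|T|=|F|\le N$, and assume $\tau\ge1$. Start with $W$ edgeless and $D=\emptyset$, and repeat the following round.
\begin{enumerate}
\item Apply Theorem~\ref{thm:expander} with $\varepsilon=1/(128R^2)$ to the simple graph underlying $W$. As long as the degrees in $W$ are at most $R$, this gives clusters that satisfy (a), with at most $\tau/256$ edges of $W$ between clusters.
\item A \emph{group} is a nonempty intersection of $T$ with an SCC of $H_X-D$. The clusters split each group into classes, which we sort by nonincreasing size. Nodes outside the first class of their group are \emph{loose}. If at most $\tau/8$ nodes are loose, stop, and let $F'$ consist of $D$ and the arcs of $F$ with loose tails.
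\item In each group, put the classes of even rank into $B$. They contain at least half of the loose nodes of the group. Put equally many nodes from the classes of odd rank into $A$. Then $|A|=|B|>\tau/16$.
\item Apply Lemma~\ref{lem:match} with $\gamma=8R$. Add $M$ to $W$ and $D'$ to $D$.
\end{enumerate}
We show that step 4 is executed at most $288\log\tau\le R$ times. This proves the lemma: the degrees stay at most $R$, we have $|D|\le R\tau/\gamma=\tau/8$, property (b) follows by summing Lemma~\ref{lem:match}(b), and property (c) holds because $D\subseteq F'$.

By Lemma~\ref{lem:match}(a), each pair of $M$ lies in one group, and therefore joins two different clusters. We distinguish two kinds of rounds.

\emph{Rounds with $|M|<\tau/32$.} Suppose that a group has $j\ge1$ unmatched nodes in $A$, and hence also $j$ in $B$. By Lemma~\ref{lem:match}(c), it splits into two unions of new groups, each with at least $j$ nodes. Every node in the smaller union sees the size of its group at least halved. Summing over the groups, this happens to more than $\tau/32$ nodes. Groups never grow, so it happens to each node at most $\log\tau$ times. There are thus at most $32\log\tau$ such rounds.

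\emph{Rounds with $|M|\ge\tau/32$.} For the analysis, give each $v\in T$ a probability distribution $p_v$ on $T$, initially concentrated on $v$. Whenever an edge $\{a,b\}$ is added to $W$, replace both $p_a$ and $p_b$ by their average $\bar p$. The sum of the entropies of the $p_v$ lies between $0$ and $\tau\log\tau$. Each averaging increases it by
\[
\mathrm{KL}(p_a\,\|\,\bar p)+\mathrm{KL}(p_b\,\|\,\bar p)\ge0,
\]
where $\mathrm{KL}$ is the Kullback--Leibler divergence.

Fix the clusters of the current round. Let the \emph{leak} of $v$ be the mass of $p_v$ outside the cluster of $v$, and replay all earlier averagings. An edge inside a cluster preserves the total leak. After an edge between clusters, the leaks of its ends sum to at most $1$ plus half their previous sum, so the total grows by at most $1$. The total leak at the start of the round is therefore at most $\tau/256$, and at most $\tau/64$ nodes have leak above $1/4$.

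Hence in at least $\tau/64$ pairs $(a,b)\in M$ both leaks are at most $1/4$. For such a pair, the cluster of $a$ has mass at least $3/4$ under $p_a$ and at most $1/4$ under $p_b$. So both distributions are at total variation distance at least $1/4$ from $\bar p$. By Pinsker's inequality, the pair increases the entropy by at least $1/4$. The round increases it by at least $\tau/256$, so there are at most $256\log\tau$ such rounds.
\end{proof}

Let $F_0$ be the set of all inner arcs. Given $F_i$, apply Lemma~\ref{lem:level} in every block to the arcs of $F_i$ in that block. Let $F_{i+1}$ be the union of the sets $F'$, and let $W_i$ be the union of the graphs $W$. With $L=\lfloor\log_4N\rfloor+1$ we have
\[
F_L=\emptyset\qquad\text{and}\qquad 2^L\le2\sqrt N.
\]
Let $\kappa=\lceil2/\phi\rceil$. The network $\cN^+$ consists of $\cN(\cC)$, all jumps, and two opposite \emph{shortcut} arcs of capacity $\kappa$ for every edge of $W_0,\dots,W_{L-1}$. Computing the shortcuts takes time $\mu\,h^{o(1)}$.

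\subsection{Short flows}\label{sec:short}

The \emph{length} of a flow $x$ is $\|x\|=\sum_e x(e)$. We first record the standard fact that expanders admit short flows.

\begin{lemma}\label{lem:route}
There is $\lambda=h^{o(1)}$ with the following property. Let $a_1,b_1,\dots,a_q,b_q$ be distinct nodes of a cluster $K$ of $W_i$. Then the shortcuts of $W_i$ inside $K$ carry a flow of length at most $\lambda q$ with supply $1$ at every $a_j$ and demand $1$ at every $b_j$.
\end{lemma}
\begin{proof}
Route the pairs one at a time along shortest residual paths, keeping the net flow on each edge in $[-\kappa,\kappa]$. Let $Y\subseteq K$ with $|Y|\le|K|/2$. The edges leaving $Y$ have total capacity at least $\kappa\phi|Y|\ge2|Y|$, and the net flow across them is at most $|Y|$ in absolute value. So their residual capacity is at least $|Y|$ in each direction.

One edge has residual capacity at most $2\kappa$, and degrees are at most $R$. Hence $Y$ has at least $|Y|/(2\kappa R)$ residual out-neighbors outside $Y$, and the same bound holds for in-neighbors. The ball around $a_j$ and the reverse ball around $b_j$ therefore both exceed $|K|/2$ nodes within $O(\kappa R\log N)$ steps, and then they meet.
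\end{proof}

The next lemma is the core of the algorithm. Its proof is where the width interacts with the hierarchy.

\begin{lemma}\label{lem:short}
The network $\cN^+$ has an $st$-flow of value $r$ and length at most $\Lambda$, where $\Lambda=O(|V|/h^7)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:shrink}(b), $\cN(\cC)$ contains $r$ paths from $s$ to $t$ that share no unit arc. Represent each by its \emph{itinerary}, the sequence of its unit arcs. The head of each arc in an itinerary reaches the tail of the next one through free arcs. We may assume that
\begin{itemize}
\item[$(*)$] if two arcs of an itinerary have their tails on the same track, then the arc that comes later in the itinerary has the later tail.
\end{itemize}
Indeed, if $e$ comes before $e'$ and they violate $(*)$, then free arcs lead from the tail of $e$ to the tail of $e'$. We can then delete the arcs from $e$ up to, but not including, $e'$.

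A \emph{run} is a contiguous part of an itinerary consisting of inner arcs. Its \emph{weight} is the number of tracks that contain the tail of one of its arcs. We maintain a family of disjoint runs, starting with the maximal ones. Each of these is preceded by an outer arc, so their total weight is at most $2h^2\nu$. They avoid $F_L=\emptyset$. For $i=L-1,\dots,0$, we turn a family avoiding $F_{i+1}$ into one avoiding $F_i$, as follows.

Let $Q$ be a run of the family. Its tails are visited in order by a walk in $H-F_{i+1}$. So the arcs of $Q$ whose tails lie in a given SCC of $H-F_{i+1}$ are consecutive, and this splits $Q$ into nonempty runs $Q_1,\dots,Q_p$.

Suppose that two tails of $Q$ lie on one track. By $(*)$ the walk leads from the earlier node to the later one, and free arcs lead back. So they lie in one SCC. It follows that the runs $Q_j$ use disjoint sets of tracks, and \emph{their weights sum to the weight of $Q$}. In particular, $p$ is at most the weight of $Q$.

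If $Q_j$ avoids $F_i$, it joins the new family. Otherwise, let $e$ and $e'$ be its first and last arcs in $F_i$. We \emph{keep} $e'$. If $e\ne e'$, we discard the arcs from $e$ up to, but not including, $e'$, and we \emph{request} one unit of flow from the tail of $e$ to the tail of $e'$. By Lemma~\ref{lem:level}(c), these two tails lie in one cluster of $W_i$. The parts of $Q_j$ before $e$ and after $e'$ avoid $F_i$ and join the new family. Each has weight at most that of $Q_j$.

Thus each level at most doubles the total weight, and the number of arcs it keeps is at most the total weight before it. At the end all runs are empty, since $F_0$ contains every inner arc. The number of outer and kept arcs together is at most
\[
2h\nu+2^L\cdot2h^2\nu\le6h^2\nu\sqrt N.
\]

We now assemble the flow. Send one unit through each outer or kept arc of each itinerary. Each such arc is followed by at most one path of free arcs, which we shorten by Observation~\ref{obs:jumps}. Each is preceded by at most one request. All requests have distinct ends, so Lemma~\ref{lem:route} serves them, cluster by cluster and level by level, within the capacities of the shortcuts. The result is an $st$-flow of value $r$ and length at most
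\[
6h^2\nu\sqrt N\,(1+2h+\lambda)=O\big(h^3|V|/\sqrt N\big)=O(|V|/h^7).\qedhere
\]
\end{proof}

\subsection{Searching in sublinear time}\label{sec:search}

\begin{lemma}\label{lem:search}
After a preprocessing of time $O(|V|+|E|)$, shared by all phases, we can find in time $O(|V|\log h)$ an $st$-flow in $\cN^+$ of value at least $r$ and length $O(|V|)$.
\end{lemma}
\begin{proof}
We start from the zero flow and augment by one unit at a time. Call a residual arc \emph{explicit} if it is not a jump. The reversal of a jump that carries flow is explicit. We regard $t$ as an additional track with a single node, and ignore arcs into $s$.

\emph{The search.} Let $Z_0=\{s\}$. In round $i$, obtain $Z_i$ from $Z_{i-1}$ by adding the heads of all explicit arcs that leave $Z_{i-1}$, and all earlier nodes on their tracks. The set $Z_i$ is a prefix of every track, so we store one pointer per track. It contains every node at residual distance at most $i$ from $s$. In each round only the nodes added in the previous round need to be examined.

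For each round and track we record the arc that moved the pointer furthest. If $t\in Z_i$, these records give a simple augmenting path with at most one explicit arc and one jump per round, so with at most $2i$ arcs. We give up after
\[
d=(h+2)^2\Lambda=O(|V|/h^5)
\]
rounds, and in that case return the current flow. At most $h$ unit arcs leave $s$, so there are at most $h$ augmentations. The returned flow has length at most $2hd=O(|V|)$.

\emph{The value reaches $r$.} Let $x^*$ be the flow of Lemma~\ref{lem:short}, and suppose that the current flow $x$ has value $p<r$. Then $x^*-x$ is a flow in the residual network, of value $r-p$ and length at most $\Lambda+\|x\|$. So some augmenting path has at most $(\Lambda+\|x\|)/(r-p)$ arcs. The search needs at most this many rounds, and the augmentation multiplies $\Lambda+\|x\|$ by at most $1+2/(r-p)$. By induction,
\[
\Lambda+\|x\|\le\Lambda\prod_{j=1}^r\Big(1+\frac2j\Big)=\Lambda\,\frac{(r+1)(r+2)}2\le d.
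\]
Hence the search does not give up while $p<r$.

\emph{Implementation.} Every node has $O(h)$ outgoing explicit arcs. For a node other than $s$, these are at most $2h+1$ free arcs, one unit arc, $LR=O(\log^2h)$ shortcuts, and one reversal per augmentation.

Cut each track into \emph{cells} of $h^2$ consecutive nodes, the last one possibly shorter. There are $O(|V|/h^2)$ cells. For each cell and each track, a table stores the explicit arc from that cell with the latest head on that track, with respect to the zero flow. The table has $O(|V|)$ entries. The table for the free arcs alone is computed once. In each phase we copy it and insert the unit arcs and the $O(R|V|)$ shortcuts, in time $O(|V|\log h)$.

A cell becomes \emph{dirty} when an augmenting path visits it. The table remains correct for all other cells, and there are $O(hd)$ dirty ones. In a round, the nodes to be examined form an interval on each track. A cell that lies entirely in this interval and is not dirty is handled by reading its $O(h)$ table entries. The remaining nodes are examined one by one, at a cost of $O(h^3)$ per cell.

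In one search, each cell is read from the table at most once. The cells examined node by node are the dirty ones, and at most two more per track and round. So a search takes time
\[
O\big(h\cdot|V|/h^2+hd\cdot h^3\big)=O(|V|/h),
\]
and there are at most $h+1$ searches.
\end{proof}

\subsection{Removing the shortcuts}\label{sec:remove}

Let $\alpha$ be the least power of two that is at least $1+24R^2L\kappa$. Then $\alpha=h^{o(1)}$.

\begin{lemma}\label{lem:remove}
From an $st$-flow in $\cN^+$ of value $p$ and length $O(|V|)$, we obtain in time $\mu\,h^{o(1)}$ an $st$-flow in $\cN(\cC)$ of value at least $p/\alpha$ and with support of size $O(\mu)$.
\end{lemma}
\begin{proof}
Move the flow on jumps to the free arcs of the tracks. Prefix sums do this in time $O(|V|)$.

Next consider a block $X$, and let $\delta(v)$ be the net flow that leaves a node $v$ of $H_X$ through shortcuts. These values sum to zero. By Lemma~\ref{lem:level}(b), every closed set $U$ satisfies
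\[
\sum_{v\in U}\delta(v)\le\kappa\cdot L\cdot24R^2c(U)\le(\alpha-1)\,c(U).
\]
Every other set is left by an arc of infinite capacity. By the max-flow min-cut theorem, $H_X$ has a flow with supplies $\delta$ and at most $\alpha-1$ units on each unit arc. We compute it by Theorem~\ref{thm:flow} and substitute it for the flow on the shortcuts. After doing so in every block, we have an $st$-flow of value $p$ on the arcs of $\cN(\cC)$. It has at most $\alpha$ units on each unit arc, and its support has size $O(\mu)$.

Finally, we halve this flow $\log\alpha$ times by the usual Euler tour rounding. Suppose that the unit arcs carry at most $2j$ units. Viewed as undirected edges, the arcs with odd flow give even degree to every node other than $s$ and $t$. So they split into closed trails and at most one trail from $s$ to $t$. Add $1$ on the arcs that these trails traverse forward, and subtract $1$ on the others. All values become even and stay nonnegative, those on unit arcs stay at most $2j$, and the value of the flow does not decrease. Now divide by two. Each halving takes time $O(\mu)$.
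\end{proof}

\subsection{Running time analysis}

We start with the tracks as the cover $\cC$. A phase builds the shortcuts and applies Lemmas~\ref{lem:search}, \ref{lem:remove} and~\ref{lem:shrink}(a). It takes time $\mu\,h^{o(1)}$, and it removes at least $r/\alpha$ chains. We stop at the first phase that removes no chain, which happens exactly when $r=0$.

Since $r<h$ initially, there are $O(\alpha\log h)=h^{o(1)}$ phases. Together they take time $\mu\,k^{o(1)}$, because $h\le k^3$. The work outside the phases takes time $O(|E|)+\mu\,k^{o(1)}$. In particular, the edges between blocks are read in full only a constant number of times. Lemma~\ref{lem:shrink}(c) then gives a maximum antichain. This proves the parts of Theorem~\ref{thm:main} about chain covers and antichains.

\section{From chains to paths}

We return to the original graph. Its \emph{flow reduction}~\cite{ntafos} has arcs $(s,v^{in})$, $(v^{in},v^{out})$ and $(v^{out},t)$ for all $v\in V$, and $(u^{out},v^{in})$ for all $(u,v)\in E$. An $st$-flow of value $k$ that is positive on every arc $(v^{in},v^{out})$ \emph{encodes} an MPC. The paths are listed by repeatedly following positive arcs from $s$ to $t$ and decreasing their flow, at constant cost per arc traversed.

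It remains to find such a flow. Expanding each chain of an MCC by its own graph search could take time $\Theta(k\mu)$, so we use blocks once more.

\begin{lemma}\label{lem:paths}
Given an MCC $\cC$ of $G$, a flow encoding an MPC can be computed in time $O(|E|)+\mu\,k^{o(1)}$.
\end{lemma}
\begin{proof}
Sparsify $G$ using $\cC$, which leaves at most $\mu$ edges. Partition $V$ into blocks of $(k+1)^5$ vertices, the last one possibly smaller. A \emph{local pair} is a pair $(y,u)$ of distinct vertices in one block such that $y$ reaches $u$. We first replace every link between different blocks by a sequence of edges and local pairs. There is nothing to do if there is only one block.

Otherwise, sweep the blocks in order, maintaining the top table of the restriction of $\cC$ to the vertices seen so far. For a block $X$, apply Lemma~\ref{lem:sweep} with $b=k$. The segments are the nonempty sets $C\cap X$ for $C\in\cC$, and $Z$ consists of the tops before and after $X$ is added. Store all answers. Since $k^4\log(|X|+1)=O((k+1)^5)$, the sweep takes time $O(\mu)$.

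Let $(z,v)$ be a link between different blocks. Then $z$ belongs to $Z$ in every block from that of $z$ to that of $v$. We walk backward from $u=v$, with the invariant that $z$ reaches $u$. Let $S$ be the segment containing $u$, and let $y=\first(z,S)$. If $y\ne u$, output the local pair $(y,u)$. If $y=z$, stop. Otherwise, output the stored edge $(u',y)$ and continue from $u'$.

The walk never returns to $S$, because all its subsequent vertices are reached by $z$ and are earlier than $y$. So it takes at most $k$ steps in each block. Each block lies in the range of at most two such links of any one chain. All walks together therefore take $O(k^2)$ steps per block, and $O(|V|)$ steps in total.

Every chain has now become a sequence of vertices that contains it, and whose consecutive pairs are edges or local pairs. Send one unit from $s$ to $t$ along each sequence, treating a local pair $(y,u)$ as a temporary arc $(y^{out},u^{in})$. This flow has value $k$ and is positive on every arc $(v^{in},v^{out})$.

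Each temporary arc can be routed inside its block, and the flow reduction has no upper capacities. So one call to Theorem~\ref{thm:flow} per block finds a flow on genuine arcs with the same supplies as the flow on the temporary arcs of that block. We substitute it for the latter. The flow on genuine arcs only increases, so the result encodes an MPC. These calls take time $\mu\,k^{o(1)}$ in total.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and hence of Theorem~\ref{thm:mpc}.

\begin{remark}\label{rem:tight}
For $|V|\ge4k$, take a path on $|V|-2k$ vertices. Add $k$ sources with an edge to its first vertex, and $k$ sinks with an edge from its last vertex. This DAG has width $k$ and $|V|-1$ edges. Each path of an MPC must contain a source and a sink, so $\|\cP\|\ge k|V|/2$. Theorem~\ref{thm:mpc} is therefore optimal up to the factor $k^{o(1)}$. We leave open whether this factor can be removed. Doing so would give maximum bipartite matching in time $O(|V|^2)$.
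\end{remark}

\end{document}
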